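\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\hdg}{\chi_{Hdg}}
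\DeclareMathOperator{\im}{Image}

\begin{document}

\title[Intersection complexes and motivic classes]{Intersection complexes as quotients of motivic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the class of the intersection cohomology Hodge module of any complex algebraic variety is a quotient of two classes coming from the relative Grothendieck group of varieties, with a denominator which becomes invertible after completion by weights. So Sch\"urmann's question of whether this class is motivic has a positive answer in the weight completion, with no assumption on the singularities. We also determine the closure of the motivic classes among all mixed Hodge modules, and prove that it is stable under the six operations and intermediate extension. One consequence involves neither denominators nor limits: up to a Tate twist, each intersection cohomology group of a compact variety is the difference of two ordinary cohomology groups of smooth projective varieties.
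\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A singular complex algebraic variety $X$ of pure dimension $d_X$ has two Hirzebruch classes, both introduced in \cite{BSY}. The class $T_{y*}(X)$ is defined on the relative Grothendieck group of varieties $K_0(var/X)$, so it can be computed from smooth varieties by cutting and pasting. The class $IT_{y*}(X)$ is defined from the shifted intersection cohomology Hodge module
$$IC'^H_X:=IC^H_X[-d_X]$$
of M. Saito's theory \cite{Sa88,Sa90}. The two settings are linked by the ring homomorphism
$$\hdg:K_0(var/X)\to K_0(\MHM(X)),\qquad [f:Y\to X]\mapsto [f_!\Q^H_Y].$$
The following question asks whether the second theory is contained in the first. It is due to Sch\"urmann; see \cite[Remark 1.11]{AMS} and \cite[Section 10]{FPS2}.

\begin{problem}\label{problem}
Does $[IC'^H_X]$ lie in $\im(\hdg)$, or at least in the $K_0(\MHM(pt))$-submodule generated by this image?
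\end{problem}

Aligholi, Maxim and Sch\"urmann \cite{AMS} answer this positively for many varieties, among them toric, Schubert and Richardson varieties. Using \cite{FPS}, they deduce for these the conjecture of \cite{BSY} that $IT_{1*}(X)$ is the Goresky--MacPherson $L$-class. That conjecture has since been proved in general by Tan \cite{T}, by a method which bypasses Problem \ref{problem}.

The positive cases in \cite{AMS} rest on special geometry, such as a small resolution or the constancy of the cohomology sheaves of $IC_X$ along strata. In general, the decomposition theorem only exhibits $IC_X$ as a \emph{direct summand} of the direct image from a resolution, and there is no way of taking direct summands in $K_0(var/X)$. Already for a family of cones over a smooth projective family of surfaces $f$, one has to separate $R^1f_*\Q$ from the alternating sum $\sum_i(-1)^i[R^if_*\Q]$; see Example \ref{cones}.\\

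In this paper we answer the question positively for all $X$, after a localization which disappears upon completion by weights. Let $\LL=[\Q_X^H(-1)]$, and call
$$\Mot(X):=\im(\hdg)[\LL^{-1}]\ \subset\ K(X):=K_0(\MHM(X))$$
the subring of \emph{motivic classes}. The ring $K(X)$ is graded by the weights of the variations of Hodge structure occurring along strata (Subsection \ref{weights}). The subgroups $K(X)^{\leq w}$, for $w\to-\infty$, define the \emph{weight topology}; compare with \cite[Section 4.6]{Bi}. A class is called \emph{monic} if it is the sum of a power $\LL^N$ and of terms of weight $<2N$. Monic classes are not zero divisors, and they are units in the completion.

\begin{thm}\label{main}
Let $X$ be a pure-dimensional complex algebraic variety.
\begin{itemize}
\item[(a)] There are $a,b\in K_0(var/X)$, with $\hdg(b)$ monic, such that
$$\hdg(b)\cdot[IC'^H_X]=\hdg(a)\quad\text{in } K_0(\MHM(X)).$$
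\item[(b)] $[IC'^H_X]$ is a limit of motivic classes in the weight topology.
\item[(c)] $[IC'^H_X]$ is integral over the ring $\Mot(X)$.
\end{itemize}
\end{thm}

Since pure Hodge modules are semisimple, part (b) has consequences in the form of actual isomorphisms. The smooth varieties below need not be connected or pure-dimensional.

\begin{thm}\label{stable}
Let $X$ be a complex algebraic variety of pure dimension $d_X$.
\begin{itemize}
\item[(a)] For every integer $j_0\leq d_X$ there are $N\geq 0$ and proper morphisms $f:Y\to X$, $g:Z\to X$ from smooth varieties such that, in $\MHM(X)$,
$$H^{d_X+2N}(g_*\Q^H_Z)\simeq H^{d_X+2N}(f_*\Q^H_Y)\oplus IC^H_X(-N),$$
and $H^{j+2N}(g_*\Q^H_Z)\simeq H^{j+2N}(f_*\Q^H_Y)$ for all $j\geq j_0$ with $j\neq d_X$.
\item[(b)] If $X$ is compact, there are $N\geq0$ and smooth projective varieties $Y$, $Z$ with isomorphisms of Hodge structures
$$H^{k+2N}(Z;\Q)\simeq H^{k+2N}(Y;\Q)\oplus IH^k(X;\Q)(-N)\quad\text{for all } k\geq 0.$$
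\end{itemize}
\end{thm}

That $IH^k(X;\Q)$ is a direct summand of the cohomology of a resolution is classical \cite{BBD,Sa88}. The point of (b) is that the complement can be arranged to be an \emph{entire} cohomology group as well. The same holds for the graded pieces of perverse filtrations and of limit mixed Hodge structures (Example \ref{moreex}).\\

Both theorems come from a description of all limits of motivic classes. Let $G(X)\subset K(X)$ be the subgroup generated by the classes
\begin{equation}\label{gens}
\LL^n\cdot j_![R^if_*\Q]\qquad(n\in\Z,\ i\geq 0),
\end{equation}
where $j:S\hookrightarrow X$ is a smooth connected locally closed subvariety and $f:Y\to S$ is smooth and projective. With hats denoting weight completions, we obtain the diagram
\begin{equation}\label{diag}
\begin{tikzcd}
K_0(var/X)\arrow{r}{\hdg}&\Mot(X)\arrow[hook]{r}\arrow[hook]{d}&G(X)\arrow[hook]{r}\arrow[hook]{d}&K(X)\arrow[hook]{d}\\
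&\widehat{\Mot}(X)\arrow{r}{\simeq}&\widehat G(X)\arrow[hook]{r}&\widehat K(X).
\end{tikzcd}
\end{equation}
The isomorphism in the bottom row is part of the next result.

\begin{thm}\label{structure}
For every complex algebraic variety $X$, the group $G(X)$ is the closure of $\Mot(X)$ in $K(X)$. It consists exactly of the quotients of motivic classes by monic motivic classes, and it is a subring which is integral over $\Mot(X)$. The groups $G(-)$ are stable under $f^*$, $f_*$, $f^!$, $f_!$, duality, unipotent nearby cycles and intermediate extension, and under the decompositions of $K(-)$ by weight and by strict support.
\end{thm}

The proof has two main steps. The first one treats a smooth projective family. A determinant in the classes of its relative symmetric products equals the resultant of the even and the odd cohomology, and a neighboring determinant equals this resultant times the even cohomology. As an identity of symmetric functions this is the factorization formula of Berele--Regev \cite{BR}; see also \cite{KV}. The new observation is that the resultant is monic, because even and odd cohomology never have the same weight.

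The second step passes from families to intermediate extensions. Here one cannot simply take limits, since a degeneration can raise weights by an arbitrary amount. Instead, we read off the local terms from the global cohomology of a curve. This follows the strategy of Deligne \cite[Th\'eor\`eme 9.8]{De} and Gabber \cite{Fu} for independence of $\ell$. They isolate one point of the curve by twisting with a character. We twist with a family of elliptic curves, which keeps all coefficients integral.

\begin{remark}
Our theorems do not decide Problem \ref{problem} in its literal form, with no denominator. They also do not give another proof of Tan's theorem, since the Hirzebruch class transformation is not continuous for the weight topology. That topology should not be confused with the one defined by the dimension filtration of motivic integration.
\end{remark}

Section \ref{prelim} fixes notation and collects what we need from Saito's theory. Smooth projective families are treated in Section \ref{smooth}, and singular varieties in Section \ref{singular}. There, Subsection \ref{closure} identifies the closure of the motivic classes, Subsection \ref{degeneration} deals with degenerations along a divisor, and Subsection \ref{ic} with intersection complexes. The theorems above are deduced in Subsection \ref{proofs}.

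\section{Grothendieck groups of mixed Hodge modules}\label{prelim}

\subsection{Notation and background}
A variety is a reduced separated scheme of finite type over $\C$. A \emph{variation} on a smooth variety is a polarizable variation of pure $\Q$-Hodge structures, quasi-unipotent at infinity. Variations form a semisimple category. We use the following facts from \cite{Sa88} and \cite[Theorems 3.21, 3.27, Section 4]{Sa90}.

\begin{itemize}
\item[(S1)] The categories $D^b\MHM(-)$ carry functors $f^*$, $f_*$, $f^!$, $f_!$, $\otimes$ and a duality $\cD$, with the usual adjunctions and base change isomorphisms, and with $\cD f_!=f_*\cD$. They lift the corresponding functors on constructible complexes. A morphism is an isomorphism if it is one on the underlying complexes.
\item[(S2)] On a smooth variety, the mixed Hodge modules whose underlying perverse sheaf is a shifted local system are the admissible variations of mixed Hodge structure. Every mixed Hodge module is of this kind on a dense open subset.
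\item[(S3)] Say that a complex $M$ has weights $\leq k$ if each $H^iM$ has weights $\leq k+i$. The functors $f^*$ and $f_!$ preserve this condition. Proper direct images preserve purity, and the relative hard Lefschetz theorem holds for projective morphisms.
\item[(S4)] Pure Hodge modules are semisimple. The simple objects of $\MHM(X)$ are the $IC^H_Z(\bV)$, for $Z\subset X$ closed and irreducible and $\bV$ a simple variation on a smooth dense open subset of $Z$. If $\bV$ has weight $k$, then $IC^H_Z(\bV)$ has weight $k+d_Z$, where $d_Z=\dim Z$, and $\cD\, IC^H_Z(\bV)\simeq IC^H_Z(\bV)(k+d_Z)$.
\end{itemize}

The tensor product makes $K(X)=K_0(D^b\MHM(X))$ a commutative ring. The ring homomorphism $\hdg$ commutes with $f^*$ and $f_!$, see \cite[Section 4.2]{S}, so these two functors preserve $\Mot(-)$. For a partition of $X$ into finitely many locally closed subvarieties $j_S:S\hookrightarrow X$, restriction gives ring isomorphisms
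\begin{equation}\label{partition}
K(X)\simeq\prod_S K(S),\qquad \Mot(X)\simeq\prod_S\Mot(S),
\end{equation}
with inverse $\sum_S j_{S!}$.

\subsection{The grading by weights}\label{weights}
For $S$ smooth and connected, let $V(S)$ be the Grothendieck ring of finite direct sums of variations on $S$. It is graded by the weight. A variation $\bV$ defines an object $\bV^H\in D^b\MHM(S)$ whose underlying complex is $\bV$, placed in degree zero. This gives a ring homomorphism $V(S)\to K(S)$, and we write $[\bV]$ for the class in either ring.

For an irreducible variety $Z$, with generic point $\eta_Z$, we have by (S2) a graded ring
$$V(\eta_Z):=\varinjlim V(U)=\varinjlim K(U),$$
where $U$ runs over the smooth dense open subsets of $Z$. So each irreducible closed $Z\subset X$ gives a restriction homomorphism
$$\rho_Z:K(X)\to V(\eta_Z).$$
We often use Noetherian induction in the following form. If a condition holds on all sufficiently small dense open subsets of each irreducible closed $Z\subset X$, then it holds on the members of some finite partition of $X$ into smooth connected locally closed subvarieties. By \eqref{partition}, it follows that the $\rho_Z$ are jointly injective, and that $K(X)$ is generated by classes $j_{S!}[\bV]$.

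Let $K(X)^k$ be the subgroup generated by the $j_{S!}[\bV]$ with $\bV$ of weight $k$. Each $\rho_Z$ maps it to the degree $k$ part of $V(\eta_Z)$. Therefore
$$K(X)=\bigoplus_{k\in\Z}K(X)^k,$$
and $m\in K(X)^k$ if and only if all $\rho_Z(m)$ have degree $k$. In particular, $K(X)$ is a graded ring in which $\LL$ has degree $2$, and pullbacks preserve the grading. From now on we call $k$ the \emph{degree}, to distinguish it from the weight of a Hodge module, and we write $\tau_{\leq k}$ for the projection onto $K(X)^{\leq k}$.

\begin{lemma}\label{bounded}
Let $m\in K(X)^{\leq k}$.
\begin{itemize}
\item[(a)] For any morphism $f:X\to X'$, we have $f_!m\in K(X')^{\leq k+2\dim X}$.
\item[(b)] $m$ is a combination of simple Hodge modules of weight $\leq k+\dim X$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $m=j_![\bV]$, with $j:S\hookrightarrow X$ and $\bV$ of weight $k$, so that the complex $\bV^H$ is pure of weight $k$. On a dense open subset of any irreducible closed subset of $X'$, the sheaves $R^i(fj)_!\bV$ are variations of mixed Hodge structure. They have weights $\leq k+i$ by (S3), and vanish for $i>2\dim X$. This gives (a). For (b), the complex $j_!\bV^H$ has weights $\leq k$, and $H^i(j_!\bV^H)=0$ for $i>\dim S$.
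\end{proof}

\subsection{Property (Q)}
Let $\Mot(\eta_Z)$ and $G(\eta_Z)$ be the direct limits of the groups $\Mot(U)$ and $G(U)$ in $V(\eta_Z)$. Thus $G(\eta_Z)$ is generated by the classes $\LL^n[R^if_*\Q]$, with $f$ smooth and projective over a dense open subset of $Z$. The generators \eqref{gens} are homogeneous, so $G(X)$ and $G(\eta_Z)$ are graded subgroups. Base change and Noetherian induction show that
\begin{equation}\label{local}
m\in G(X)\iff \rho_Z(m)\in G(\eta_Z)\ \text{ for all irreducible closed } Z\subset X.
\end{equation}
By resolution of singularities over the field $\C(Z)$, the group $\Mot(\eta_Z)$ is generated by the classes $\LL^n\sum_i(-1)^i[R^if_*\Q]$, for $f$ as above. Hence
\begin{equation}\label{motinG}
\Mot(X)\subset G(X).
\end{equation}

\begin{definition}
A class $m\in K(X)$ has \emph{property (Q)} if
\begin{equation}
b\cdot m\in\Mot(X)\quad\text{for some monic } b\in\Mot(X).\tag{Q}
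\end{equation}
The same definition applies in $V(\eta_Z)$, with $\Mot(\eta_Z)$ in place of $\Mot(X)$.
\end{definition}

\begin{remark}\label{Qring}
A product of monic classes is monic. So the classes with property (Q) form a subring containing the motivic ones. Moreover, if $b$ is monic and motivic and $b\cdot m$ has property (Q), then so does $m$.
\end{remark}

\section{Smooth projective families}\label{smooth}

In this section $S$ is smooth and connected, $f:Y\to S$ is smooth and projective with $Y\neq\emptyset$, and $R^i:=R^if_*\Q$. Our goal is the following result.

\begin{thm}\label{family}
Each class $[R^i]\in V(\eta_S)$ has property (Q), and is integral over $\Mot(\eta_S)$.
\end{thm}

We start with a special case of the Berele--Regev formula \cite{BR}, which has a short direct proof.

\begin{lemma}\label{det}
Given variables $\alpha_1,\dots,\alpha_r$ and $\beta_1,\dots,\beta_s$, with $r\geq1$, define polynomials $\sigma_k$ by
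$$\sum_{k\geq 0}\sigma_kt^k=\frac{\prod_j(1-\beta_jt)}{\prod_i(1-\alpha_it)},\qquad \sigma_k=0\ \text{ for } k<0.$$
Let $\Delta_0$ and $\Delta_1$ be the determinants $\det(\sigma_{s+\mu_p-p+q})_{1\leq p,q\leq r}$ for $\mu=(0,\dots,0)$ and $\mu=(1,0,\dots,0)$, respectively. Then
$$\Delta_0=\prod_{i,j}(\alpha_i-\beta_j),\qquad \Delta_1=(\alpha_1+\dots+\alpha_r)\cdot\Delta_0.$$
\end{lemma}

\begin{proof}
Put $P(z)=\prod_j(z-\beta_j)$ and $Q(z)=\prod_i(z-\alpha_i)$. For every $k\in\Z$, the polynomial $\sigma_k$ is the coefficient of $z^{-1}$ in the expansion at infinity of $z^{k+r-s-1}P(z)/Q(z)$. If $k>s-r$, the finite poles of this function are the $\alpha_i$. All indices in our matrices are in this range, so the residue theorem gives
$$\sigma_{s+\mu_p-p+q}=\sum_i\alpha_i^{\mu_p+r-p}\cdot\frac{P(\alpha_i)}{Q'(\alpha_i)}\cdot\alpha_i^{q-1}.$$
This writes the matrix as a product of three $r\times r$ matrices. Let $v=\prod_{i<i'}(\alpha_i-\alpha_{i'})$ and $\varepsilon=(-1)^{r(r-1)/2}$. Then $\det(\alpha_i^{q-1})=\varepsilon v$ and $\prod_iQ'(\alpha_i)=\varepsilon v^2$. So the determinant equals
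$$v^{-1}\det(\alpha_i^{\mu_p+r-p})\cdot\prod_iP(\alpha_i).$$
The factor $v^{-1}\det(\alpha_i^{\mu_p+r-p})$ is $1$ for the first choice of $\mu$, and $\sum_i\alpha_i$ for the second.
\end{proof}

Let $r_i$ be the rank of $R^i$, and let
$$A=\bigoplus_{i\text{ even}}R^i,\qquad B=\bigoplus_{i\text{ odd}}R^i$$
have ranks $r$ and $s$. Let $Y^{(k)}\to S$ be the $k$-th relative symmetric product of $Y$, which exists since $f$ is projective. Substituting
$$\sigma_k(f):=\hdg([Y^{(k)}\to S])$$
for $\sigma_k$ in the two determinants of Lemma \ref{det}, we get classes $\Delta_0(f)$ and $\Delta_1(f)$ in $\im(\hdg)$.

\begin{proposition}\label{resultant}
The class $\Delta_0(f)$ is monic, and $\Delta_0(f)\cdot[A]=\Delta_1(f)$ in $K(S)$.
\end{proposition}

\begin{proof}
Pullback identifies the higher direct images of $\Q$ under $Y^{(k)}\to S$ with the invariants of the symmetric group in those of the $k$-fold fiber product. This identification respects Hodge structures; see also \cite{MSS}. By the K\"unneth formula, $\sigma_k(f)=\sum_{p+q=k}(-1)^q[\Sym^pA][\Lambda^qB]$. Exactness of the Koszul complex then gives
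\begin{equation}\label{zeta}
\sum_{k\geq0}\sigma_k(f)t^k=\prod_i\Big(\sum_{p=0}^{r_i}(-t)^p[\Lambda^pR^i]\Big)^{(-1)^{i+1}}.
\end{equation}

For each $i$ take a group of $r_i$ variables of degree $i$. Call them $\alpha$'s if $i$ is even, and $\beta$'s if $i$ is odd. The integral polynomials which are symmetric in each group form the polynomial ring on the elementary symmetric functions $e_{i,p}$ of the groups. So there is a graded ring homomorphism from this ring to $K(S)$ with $e_{i,p}\mapsto[\Lambda^pR^i]$. By \eqref{zeta} it sends $\sigma_k$ to $\sigma_k(f)$, and it sends the sum of the $\alpha$'s to $[A]$. The stated identity now follows from Lemma \ref{det}.

In each factor $\alpha-\beta$ of $\Delta_0$ the two variables have different degrees. Hence the factors coming from an even $i$ and an odd $j$ have a product with leading term
$$e_{i,r_i}^{\,r_j}\quad\text{if } i>j,\qquad (-1)^{r_ir_j}e_{j,r_j}^{\,r_i}\quad\text{if } j>i.$$
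The polarization of $R^j$ is alternating, so $r_j$ is even and $[\det R^j]=\LL^{jr_j/2}$. The polarization of $R^i$ gives $[\det R^i]^2=\LL^{ir_i}$. In both cases the leading term therefore maps to $\LL^{\max(i,j)r_ir_j/2}$. Thus $\Delta_0(f)$ is monic.
\end{proof}

\begin{example}
For an elliptic curve $E$ over a point we have $r=s=2$, and $\sigma_k=[E](1+\LL+\dots+\LL^{k-1})$ for $k\geq1$, where $[E]=1-[H^1(E)]+\LL$. So
$$\Delta_0=\sigma_2^2-\sigma_1\sigma_3=\LL[E]^2,\qquad \Delta_1=\sigma_2\sigma_3-\sigma_1\sigma_4=(1+\LL)\LL[E]^2.$$
The leading term of $\Delta_0$ is $\LL^3$, and the quotient is $1+\LL=[H^0(E)]+[H^2(E)]$.
\end{example}

\begin{proof}[Proof of Theorem \ref{family}]
We may assume that $Y$ is connected, and we use induction on the relative dimension $n$. For $n=0$ the class $[R^0]$ is motivic. For $n>0$, shrink $S$ and choose a smooth relative hyperplane section $f':Y'\to S$. By the weak Lefschetz theorem, $R^i\to R^if'_*\Q$ is bijective for $i<n-1$ and injective for $i=n-1$. By the hard Lefschetz theorem, $R^{2n-i}\simeq R^i(i-n)$ for $i\leq n$.

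So by induction $[R^i]$ has property (Q) whenever $|i-n|\geq2$. By Proposition \ref{resultant}, so do $[A]$ and $[B]=[A]-\sigma_1(f)$. Subtracting the known terms from $[A]$ and $[B]$, we obtain property (Q) for
$$[R^n]\qquad\text{and}\qquad[R^{n-1}]+[R^{n+1}]=(1+\LL)[R^{n-1}].$$
As $1+\LL$ is monic, Remark \ref{Qring} completes the proof of the first assertion.

For the second, let $O$ be the integral closure of $\Mot(\eta_S)$ in $V(\eta_S)$. We show by the same induction that $[\Lambda^pR^i]\in O$ for all $p$ and $i$. For a variation $\bV$ of rank $e$, put $P_\bV(z)=\sum_p(-1)^p[\Lambda^p\bV]z^{e-p}$. This is multiplicative in direct sums. If a product of two polynomials with leading coefficient $1$ lies in $O[z]$, then so do both factors \cite[Chapter 5, Exercise 8]{AM}. Hence the condition $P_\bV\in O[z]$ passes to direct summands, and clearly also to Tate twists. For $i\neq n$ the variation $R^i$ is a direct summand of a Tate twist of some $R^{i'}f'_*\Q$, so it satisfies the condition. Thus the left side of \eqref{zeta}, and all factors on the right with $i\neq n$, belong to the group $1+tO[[t]]$. So does the factor with $i=n$.
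\end{proof}

\section{Singular varieties}\label{singular}

\subsection{The closure of the motivic classes}\label{closure}

\begin{thm}\label{equiv}
For any variety $X$ and any $m\in K(X)$, the following are equivalent:
\begin{itemize}
\item[(a)] $m\in G(X)$;
\item[(b)] $m$ has property (Q);
\item[(c)] $m\in\Mot(X)+K(X)^{\leq w}$ for every $w\in\Z$.
\end{itemize}
These conditions imply that $m$ is integral over $\Mot(X)$.
\end{thm}

\begin{proof}
Assume (a). By \eqref{local}, Theorem \ref{family} and Remark \ref{Qring}, each $\rho_Z(m)$ has property (Q) and is integral over $\Mot(\eta_Z)$. By Noetherian induction there is a partition of $X$ such that, for each member $S$, the class $m|_S$ is integral over $\Mot(S)$ and $b_S\cdot m|_S\in\Mot(S)$ for some monic $b_S\in\Mot(S)$. After multiplying the $b_S$ by powers of $\LL$, they all have the same leading term $\LL^N$. Then $b=\sum_Sj_{S!}b_S$ is monic, and \eqref{partition} gives both (b) and the integrality of $m$.

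Assume (b), say $b\cdot m=a\in\Mot(X)$, where $b$ has leading term $\LL^N$. The class $u=1-\LL^{-N}b$ is motivic and lies in $K(X)^{\leq-1}$. For every $e\geq1$ we have
$$m=(1+u+\dots+u^{e-1})\LL^{-N}a+u^em.$$
The first summand is motivic, and the top degree of the second tends to $-\infty$ with $e$. This gives (c).

Assume (c). Choose $w$ with $\tau_{\leq w}m=0$, and $m'\in\Mot(X)$ with $m-m'\in K(X)^{\leq w}$. Then $m=m'-\tau_{\leq w}m'$. This lies in $G(X)$ by \eqref{motinG}, since $G(X)$ is graded.
\end{proof}

\begin{corollary}\label{functorial}
$G(X)$ is a graded subring of $K(X)$, and the groups $G(-)$ are stable under $f^*$ and $f_!$ for all morphisms $f$.
\end{corollary}

\begin{proof}
For products, use condition (b) and Remark \ref{Qring}. For $f^*$ and $f_!$, use condition (c) and Lemma \ref{bounded}(a).
\end{proof}

\subsection{Degeneration along a divisor}\label{degeneration}
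Let $i:D\hookrightarrow X$ be a smooth divisor in a smooth variety, with complement $j:U\hookrightarrow X$, and let $\bW$ be a variation of weight $l$ on $U$. We only need what happens near the generic points of $D$, so we may assume that $D$ has a global equation $t$. We recall the following from \cite{Sch} and \cite[Sections 2.24 and 3]{Sa90}.

The unipotent nearby cycles $\psi(\bW)$ with respect to $t$ form an admissible variation of mixed Hodge structure on $D$, whose fibers are the unipotent parts of the limit mixed Hodge structures. Its weight filtration is the monodromy filtration of $N:\psi(\bW)\to\psi(\bW)(-1)$, centered at $l$. The complex $i^*j_*\bW^H$ has cohomology sheaves $\ker N$ and $\operatorname{coker}N$ in degrees $0$ and $1$. The shifted intersection complex of $\bW$ restricts on $D$ to $\ker N$. Finally, if $\bE$ is a variation with unipotent monodromy around $D$, then $\psi(\bW\otimes\bE)\simeq\psi(\bW)\otimes\psi(\bE)$.

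Consider the classes
$$\partial(\bW):=i^*j_*[\bW]=(1-\LL)[\psi(\bW)],\qquad\kappa(\bW):=[\ker N].$$
Put $a_p=[\Gr^W_{l-p}\ker N]$ for $p\geq0$. The Lefschetz decomposition for $N$ gives $[\psi(\bW)]=\sum_pa_p(1+\LL+\dots+\LL^p)$. Since $a_p\LL^{p+1}$ has degree $l+p+2$, we get
\begin{equation}\label{kappa}
\partial(\bW)=\sum_{p\geq0}a_p(1-\LL^{p+1}),\qquad\kappa(\bW)=\sum_{p\geq0}a_p=\tau_{\leq l}\,\partial(\bW).
\end{equation}
For $\bE$ with unipotent monodromy we have
\begin{equation}\label{tensor}
\partial(\bW\otimes\bE)=\partial(\bW)\cdot[\psi(\bE)].
\end{equation}
In particular, if $\bE$ extends to a variation on $X$, then
\begin{equation}\label{extends}
\kappa(\bW\otimes\bE)=\kappa(\bW)\cdot[\bE|_D].
\end{equation}

\begin{thm}\label{divisor}
Suppose that $D$ is connected, and let $\bV$ be a variation on $U$ with $[\bV]\in G(U)$. Then $\partial(\bV)\in G(\eta_D)$.
\end{thm}

We first prove a global statement, in which the contributions of all boundary points of a curve are added up.

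\begin{lemma}\label{sum}
Let $p:C\to S$ be a smooth projective family of curves over a smooth connected base. Let $\Sigma\subset C$ be a divisor such that $q:\Sigma\to S$ is finite and \'etale. If $\bW$ is a variation on $C\setminus\Sigma$ with $[\bW]\in G(C\setminus\Sigma)$, then $q_*\kappa(\bW)\in G(\eta_S)$.
\end{lemma}

\begin{proof}
Let $l$ be the weight of $\bW$, and let $M=IC^H_C(\bW)[-\dim C]$. Its underlying complex is the ordinary direct image sheaf of $\bW$ under $j:C\setminus\Sigma\hookrightarrow C$. By (S3), over a dense open subset of $S$ the cohomology sheaves $F^0,F^1,F^2$ of $p_*M$ are variations of weights $l,l+1,l+2$, and $F^2\simeq F^0(-1)$. Hence
$$p_!j_![\bW]=\big([F^0]-q_*\kappa(\bW)\big)-[F^1]+\LL[F^0]\quad\text{in } V(\eta_S).$$
The left side lies in the graded group $G(\eta_S)$, by Corollary \ref{functorial}. The three terms on the right have degrees $\leq l$, $l+1$ and $l+2$, so each of them lies in $G(\eta_S)$. The last term gives $[F^0]\in G(\eta_S)$, and then the first gives the assertion.
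\end{proof}

\begin{proof}[Proof of Theorem \ref{divisor}]
We first reduce to a family of curves. Near $\eta_D$, choose an \'etale map $(t,z):X\to\C\times\C^{d-1}$ with $D=\{t=0\}$. The variety $X\times_{\C^{d-1}}D$ is \'etale over $X$ and smooth of relative dimension one over $S:=D$. The preimage of $D\subset X$ in it is $D\times_{\C^{d-1}}D$, in which the diagonal is open and closed. Remove the rest of this preimage, and keep the connected component containing the diagonal. By \'etale base change, replacing $X$ by the result does not change $\partial(\bV)$.

Now compactify the generic fiber over $S$ and shrink $S$. We arrive at a smooth projective family of connected curves $p:C\to S$, a section $D\subset C$, and a divisor $T$ which is disjoint from $D$ and finite \'etale over $S$. The variation $\bV$ is defined on $U=C\setminus(D\cup T)$, and $[\bV]\in G(U)$ by Corollary \ref{functorial}. Let $k$ be its weight.

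By the Chinese remainder theorem on the generic fiber, there is a rational function $\lambda$ on $C$ which has a simple zero along $D$ and is equal to $-1$ on $T$. After shrinking $S$ again, $\lambda:C\to\mathbb{P}^1$ is a morphism, and the reduced divisor
$$T':=\lambda^{-1}\{0,1,\infty\}\setminus D$$
is contained in $U$ and finite \'etale over $S$. Put $\Sigma=D\sqcup T\sqcup T'$. On $C\setminus\Sigma$ we have two variations of weight one. The first, $\bE$, is the first cohomology of the Legendre family $y^2=x(x-1)(x-\lambda)$. The second, $\bE_0$, is constant, with fiber the first cohomology $H$ of the curve with $\lambda=-1$. Write $h=[H]$.

By Corollary \ref{functorial}, the classes of $\bV\otimes\bE$ and $\bV\otimes\bE_0$ lie in $G(C\setminus\Sigma)$. So Lemma \ref{sum} gives
\begin{equation}\label{difference}
q_*\big(\kappa(\bV\otimes\bE)-\kappa(\bV\otimes\bE_0)\big)\in G(\eta_S).
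\end{equation}
We examine the three parts of $\Sigma$.
\begin{itemize}
\item[(i)] Along $T$, both $\bE$ and $\bE_0$ extend, and their restrictions to $T$ are isomorphic. By \eqref{extends}, the contribution of $T$ is zero.
\item[(ii)] Along $T'$, the variation $\bV$ extends. By \eqref{extends}, the contribution is the direct image of $[\bV|_{T'}]\cdot(\kappa(\bE)-h)$. The local monodromy of $\bE$ is, up to sign, a nontrivial unipotent matrix of size two. So on each component of $T'$ the class $\kappa(\bE)$ is either zero or the class of a variation of rank one and weight zero. Such a variation has monodromy in $\{\pm1\}$, so its class is that of an \'etale double cover minus $1$. By Corollary \ref{functorial}, the contribution of $T'$ lies in $G(\eta_S)$.
\item[(iii)] Along $D$ we use the equation $t=\lambda$. The variation $\bE$ has nontrivial unipotent monodromy, and $\psi(\bE)$ is constant, of class $1+\LL$. By \eqref{kappa} and \eqref{tensor}, the contribution of $D$ is $\tau_{\leq k+1}\big((1-h+\LL)\cdot\partial(\bV)\big)$.
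\end{itemize}
By \eqref{difference}, the class in (iii) lies in $G(\eta_S)$. Writing $\partial^w$ for the degree $w$ component of $\partial(\bV)$, this says that
$$\partial^w-h\,\partial^{w-1}+\LL\,\partial^{w-2}\in G(\eta_S)\qquad\text{for all } w\leq k+1.$$
Now $G(\eta_S)$ is a ring containing $h$ and $\LL$, and $\partial^w=0$ for $w\ll0$. By increasing induction, $\partial^w\in G(\eta_S)$ for all $w\leq k+1$. In the notation of \eqref{kappa}, this shows that $a_p=\partial^{k-p}\in G(\eta_S)$ for all $p\geq0$. Hence $\partial(\bV)\in G(\eta_S)$.
\end{proof}

\subsection{Intersection complexes}\label{ic}
For $Z\subset X$ closed and irreducible, intermediate extension defines a $\Z[\LL^{\pm1}]$-linear map
$$IC'_Z:V(\eta_Z)\to K(X),\qquad[\bV]\mapsto\big[IC^H_Z(\bV)[-d_Z]\big],$$
with $\rho_Z\circ IC'_Z=id$. By (S4), $K(X)$ is the direct sum of the images of these maps.

\begin{thm}\label{icthm}
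For every variety $X$ we have
$$G(X)=\bigoplus_{Z}IC'_Z\big(G(\eta_Z)\big),$$
where $Z$ runs over the irreducible closed subsets of $X$.
\end{thm}

\begin{remark}\label{conseq}
Suppose the theorem holds for $X$. If $v\in V(\eta_Z)$ has degree $k$, then $IC'_Z(v)$ is a combination of Hodge modules of weight $k+d_Z$, and $\cD\,IC'_Z(v)=\LL^{-k-d_Z}IC'_Z(v)$. Since the groups $G(\eta_Z)$ are graded, $G(X)$ is then stable under $\cD$, and under the projection onto the Hodge modules of a given weight or of a given strict support. If the theorem holds for both the source and the target of a morphism $f$, then $f_*=\cD f_!\cD$ and $f^!=\cD f^*\cD$ preserve $G(-)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{icthm}]
It is enough to prove the inclusion $\supset$. Indeed, let $m=\sum_ZIC'_Z(v_Z)\in G(X)$, and let $Z$ be maximal with $v_Z\neq0$. Then $v_Z=\rho_Z(m)\in G(\eta_Z)$, so we can subtract $IC'_Z(v_Z)$ from $m$ and continue.

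We use induction on $d=\dim X$, the case $d=0$ being clear. We may assume that $Z=X$ is irreducible. Let $u:U\hookrightarrow X$ be a smooth dense open subset, and let $\bV=R^kf_*\Q$ for a smooth projective morphism $f$ to $U$. We must show that $IC'_X([\bV])\in G(X)$.

\smallskip
\emph{Step 1: $u_*[\bV]\in G(X)$.} Choose a resolution $\pi:\widetilde X\to X$ which is an isomorphism over $U$, such that the complement of $j:U\hookrightarrow\widetilde X$ is a simple normal crossing divisor. Since $u_*=\pi_!j_*$, it suffices to show that $j_*[\bV]\in G(\widetilde X)$. By \eqref{local}, this can be checked after restriction to $U$, where it is clear, and to each component $D$ of the divisor.

Let $g:D^\circ\hookrightarrow D$ be the complement of the other components, and put $M=(j_*\bV^H)|_D$. The cohomology sheaves of $g^*M$ are local systems, so $[g^*M]$ comes from $V(D^\circ)$. A variation on a smooth variety is the intermediate extension of its restriction to any dense open subset. Hence $[g^*M]=IC'_{D^\circ}(\partial(\bV))$, and this lies in $G(D^\circ)$ by Theorem \ref{divisor} and the induction hypothesis.

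The adjunction morphism $M\to g_*g^*M$ is an isomorphism, as can be checked on stalks of the underlying complexes. Indeed, near a point of $D$ the set $U$ is the product $\Delta^*\times U'$ of a punctured disc and the local piece $U'$ of $D^\circ$. If $pr$ is the projection to $U'$, the map on stalks is the isomorphism $H^*(\Delta^*\times U';\bV)\simeq H^*(U';R\,pr_*\bV)$. So $[M]=g_*[g^*M]$, which lies in $G(D)$ by Remark \ref{conseq} and the induction hypothesis.

\smallskip
\emph{Step 2.} We conclude by duality and weights, in the manner of Kazhdan--Lusztig \cite{KL}. Let $i:F\hookrightarrow X$ be the complement of $U$, and write
\begin{equation}\label{split}
IC'_X([\bV])=u_![\bV]+i_*c,\qquad c=(-1)^d\,[i^*IC^H_X(\bV)]\in K(F).
\end{equation}
The operator $\cD'=\LL^{k+d}\cD$ fixes the left side and sends $u_![\bV]$ to $u_*[\bV]$. Applying $i^*\cD'$ to \eqref{split} and using Step 1, we find
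$$c-\cD'c=i^*u_*[\bV]\in G(F).$$
The complex $i^*IC^H_X(\bV)$ has weights $\leq k+d$, and its cohomology modules sit in degrees $\leq-1$. So $c$ is a combination of Hodge modules of weight $<k+d$, and therefore $\cD'c$ is a combination of Hodge modules of weight $>k+d$. Thus $c$ is the part of $c-\cD'c$ of weight $<k+d$. As $\dim F<d$, Remark \ref{conseq} gives $c\in G(F)$, and \eqref{split} finishes the proof.
\end{proof}

\subsection{Proofs of the main results and examples}\label{proofs}

\begin{proof}[Proof of Theorems \ref{main} and \ref{structure}]
The class $[IC'^H_X]$ is the sum of the classes $IC'_Z(1)$ over the irreducible components $Z$ of $X$. So it lies in $G(X)$ by Theorem \ref{icthm}, and Theorem \ref{main} follows from Theorem \ref{equiv}. For part (a), we multiply numerator and denominator by a power of $\LL$ to move them into $\im(\hdg)$.

Apart from nearby cycles, Theorem \ref{structure} is contained in Theorems \ref{equiv} and \ref{icthm}, Corollary \ref{functorial} and Remark \ref{conseq}. Let $t$ be a function on $X$, and let $i$ and $j$ be the inclusions of its zero set and of the complement. By \cite[Section 2.24]{Sa90}, the unipotent nearby cycles satisfy
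$$(\LL-1)\cdot\psi_{t,1}(m)=\pm\, i^*j_*j^*m.$$
If $m\in G(X)$, the right side has property (Q). Since $\LL-1$ is monic, so does $\psi_{t,1}(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
(a) By Theorem \ref{main}(b) and Lemma \ref{bounded}(b), there is $m\in\Mot(X)$ such that $m-[IC'^H_X]$ is a combination of Hodge modules of weight $<j_0$. The group $K_0(var/X)$ is generated by proper morphisms from smooth varieties. So for some $N\geq 0$ we can write
$$\LL^Nm=[g_*\Q^H_Z]-[f_*\Q^H_Y],$$
with $f,g$ proper and $Y,Z$ smooth. By (S3), the modules $H^j(f_*\Q^H_Y)$ and $H^j(g_*\Q^H_Z)$ are pure of weight $j$. Comparing the parts of weight $j+2N$, for $j\geq j_0$, we see that
$$[H^{j+2N}(g_*\Q^H_Z)]-[H^{j+2N}(f_*\Q^H_Y)]$$
equals $[IC^H_X(-N)]$ if $j=d_X$, and zero otherwise. By semisimplicity, these equalities come from isomorphisms.

(b) By Corollary \ref{functorial}, the direct image $\sum_k(-1)^k[IH^k(X;\Q)]$ of $[IC'^H_X]$ lies in $G(pt)$. By Theorem \ref{equiv}, it agrees in all degrees $\geq0$ with some $m\in\Mot(pt)$. Write $\LL^Nm=\hdg([Z]-[Y])$ with $Y$ and $Z$ smooth and projective. Since $IH^k(X;\Q)$ is pure of weight $k$, comparing the parts of weight $k+2N$ gives the assertion as in (a).
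\end{proof}

\begin{example}[Families of cones]\label{cones}
Let $f:Y\to S$ be a smooth projective family of connected surfaces over a smooth connected base. Let $X\to S$ be the family of projective cones for a relative projective embedding, with vertex section $i:S\hookrightarrow X$; compare with \cite[Section 10]{FPS2}. Blowing up $S$ gives a resolution $\widetilde X\to X$ with exceptional divisor $Y$. The cohomology sheaves of $i^*IC'^H_X$ are the primitive parts of $R^0$, $R^1$ and $R^2$, so
$$[IC'^H_X]=\hdg([\widetilde X\to X])+i_*\big(\LL[R^1]-\LL-\LL^2\big).$$
Thus $[IC'^H_X]$ is motivic exactly when $[R^1]$ is. Proposition \ref{resultant} gives the numerator and the denominator explicitly:
$$(1+\LL)\,\Delta_0(f)\cdot[R^1]=\Delta_1(f)-\sigma_1(f)\,\Delta_0(f).$$
\end{example}

\begin{example}\label{moreex}
Let $H$ be a pure Hodge structure of weight $k$ with $[H]\in G(pt)$. The argument for Theorem \ref{stable}(b) gives smooth projective varieties $Y$, $Z$ and $N\geq0$ with
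$$H^{k+2N}(Z;\Q)\simeq H^{k+2N}(Y;\Q)\oplus H(-N).$$
By Theorem \ref{structure}, and since $G(pt)$ is graded, this applies to:
\begin{itemize}
\item each twisted intersection cohomology group $IH^j(X;R^if_*\Q)$, for $X$ compact and irreducible and $f$ a smooth projective family over a smooth dense open subset of $X$;
\item each graded piece $H^j(X;H^i(g_*\Q^H_{X'}))$ of the perverse filtration, for $X$ compact and $g:X'\to X$ a morphism from a smooth projective variety, and each of its summands in the decomposition by strict supports;
\item each weight graded piece of the limit mixed Hodge structure on the $i$-th cohomology of a smooth projective family over a punctured algebraic curve. Here one first makes the local monodromy unipotent by a finite base change.
\end{itemize}
\end{example}

\end{document}
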